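\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{exam*}{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fR}{\mathfrak R}
\newcommand{\oR}{\overline R}
\newcommand{\mm}{\mathbf m}
\newcommand{\kk}{\mathbf k}
\newcommand{\xx}{\mathbf x}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\GU}{G/\!\!/U}
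\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\title[Initial terms and toric degenerations]{Initial terms and toric degenerations:\\
a short proof of a theorem on birational sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Fourier and Littelmann showed that a birational sequence whose monoid $\Gamma$ is
finitely generated and saturated yields toric degenerations of spherical varieties. We give a
short, self-contained proof. The group action embeds any $G$-algebra $R$ in the polynomial ring
$R[x_1,\dots,x_N]$, and the degeneration is the passage to initial terms in that ring. One
linear form, chosen using only the generators of $\Gamma$, works for all $R$. No equations of
the variety are needed.
\end{abstract}

\maketitle

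\section{Introduction}

Toric degenerations of flag varieties and spherical varieties come from several sources.
Gonciulea and Lakshmibai \cite{GL} obtained one for $SL_n/B$ from standard monomial theory.
Caldero \cite{Cal} used the dual canonical basis, and Alexeev and Brion \cite{AB} extended his
method to spherical varieties. Kaveh \cite{K2} recovered these degenerations from
Newton--Okounkov bodies and the construction of Anderson \cite{And}, while Feigin, Fourier and
Littelmann \cite{FeFL} found others by means of PBW filtrations. Fang, Fourier and Littelmann
\cite{FFL} introduced birational sequences as a common framework. The purpose of this note is to
give a simpler proof of their main theorem.

To state it, let $G$ be a connected complex reductive group with maximal torus $T$, opposite
maximal unipotent subgroups $U$ and $U^-$, and $N$ positive roots. Put $\bT=(\bC^*)^N$. We write
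$\Lambda\supset\Lambda^+$ for the weights and the dominant weights, $V(\la)$ for the simple module
with highest weight vector $v_\la$, and $P_\la$ for the stabilizer of the line $\bC v_\la$. For
each positive root $\beta$ choose a root vector $f_\beta$ of weight $-\beta$. A sequence
$S=(\beta_1,\dots,\beta_N)$ of positive roots, possibly with repetitions, is \emph{birational} if
\[
\pi:\bA^N\to U^-,\qquad \xx=(x_1,\dots,x_N)\mapsto\exp(x_1f_{\beta_1})\cdots\exp(x_Nf_{\beta_N})
\]
is a birational map. Fix such a sequence and a total order $>$ on $\bN^N$ compatible with
addition. This covers all the weighted orders of \cite{FFL}.

These data define a monoid $\Gamma\subset\Lambda^+\times\bN^N$ (section~\ref{monoid}) and a
filtration on each $G$-algebra $R$ (section~\ref{filtration}). The associated algebra $\gr R$ is
graded by $\Gamma$, so $T\times\bT$ acts on it. Let $\cC=\bR_{\ge0}\Gamma$, let
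$p:\Lambda_\bR\times\bR^N\to\Lambda_\bR$ be the projection, and let $P(\la)=\cC\cap p^{-1}(\la)$
be the \emph{essential polytope}.

\begin{thm*}[\cite{FFL}]
Suppose that $\Gamma$ is finitely generated and saturated.
\begin{itemize}
\item[i)] The cone $\cC$ is rational polyhedral, $\Gamma=\cC\cap(\Lambda\times\bZ^N)$, and
$\Spec\bC[\Gamma]$ is a normal toric variety with torus $T\times\bT$.
\item[ii)] Every affine spherical $G$-variety $Y$ has a flat $T$-equivariant degeneration to a
normal toric $T\times\bT$-variety $Y_0$. If $\cW$ is the weight cone of $Y$, then the cone of
$Y_0$ is $\cC\cap(\cW\times\bR^N)$.
\item[iii)] Let $(Y,\cL)$ be a polarized $G$-variety with section ring $R$. Put $Y_0=\Proj\gr R$
and $\cL_0^{(n)}=\cO_{Y_0}(n)$. There are a normal variety $\cY$, divisorial sheaves
$\cO_\cY(n)$ for $n\in\bZ$, and a flat projective family of $T$-varieties $\psi:\cY\to\bA^1$ such that
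\begin{itemize}
\item over $\bA^1\setminus\{0\}$ the family is trivial with fiber $Y$, and
$\cO_\cY(n)|_Y\simeq\cL^n$;
\item $\psi^{-1}(0)\simeq Y_0$, and $\cO_\cY(n)|_{Y_0}\simeq\cL_0^{(n)}$.
\end{itemize}
For spherical $Y$, the limit $Y_0$ is a normal toric $T\times\bT$-variety.
\item[iv)] For a polarized spherical variety $(Y,\cL)$, the map $p$ sends the moment polytope
$P(Y_0,\cL)$ onto $P(Y,\cL)$, and the fiber over $\la\in P(Y,\cL)$ is $P(\la)$. In particular,
for $\la\in\Lambda^+$ the limit of $G/P_\la$ is a normal toric $\bT$-variety with moment polytope
$P(\la)$.
\end{itemize}
\end{thm*}

The idea of our proof is to replace a function $r$ on $Y$ by the function $r(\pi(\xx)y)$ on
$\bA^N\times Y$. This gives an embedding $\iota:R\to R[\xx]$. The target is graded by $T$-weights
and exponents, so one can take initial terms.

\begin{exam*}
Let $G=SL_2$, let $a,b,c$ be the coordinates on $V(2)$ for the basis
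$v_2,fv_2,\frac12f^2v_2$, and let $Y\simeq G/T$ be the quadric $b^2-ac=1$. Then
\[
\iota(a)=a,\qquad \iota(b)=ax+b,\qquad \iota(c)=ax^2+2bx+c .
\]
The initial terms are those whose coefficients have the lowest weight, namely $a$, $ax$ and
$ax^2$. They generate the coordinate ring of the toric limit $b^2-ac=0$.
\end{exam*}

The proof in \cite{FFL} computes leading structure constants for the dual essential basis,
derives from them a multiplication rule in $R$, and refers to \cite{AB} for the construction of
the family. There, following \cite{Cal}, one presents $\gr R$ by generators and relations, lifts
the relations to $R$, and finds a linear form adapted to the lifted relations
\cite[Proposition~2.2]{AB}. The general construction in \cite{And} also works with lifted relations.

The embedding $\iota$ makes these steps unnecessary. After recalling $\Gamma$ in
section~\ref{monoid}, we choose in section~\ref{form} a linear form which selects the right
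initial terms for finitely many elements of $\bC[\GU]$. Taking products, we see that it does so
for a basis of every simple module. Since $\iota$ commutes with $G$-linear maps, it then does so in
every $G$-algebra. In section~\ref{algebras} we read off both $\gr R$ and the family from this one
fact. The coordinate ring of the family is the preimage of a polynomial ring over $R$, which gives
its normality directly. Sections~\ref{geometry} and~\ref{polytopes} translate the result into
geometry. As a by-product, the family is functorial in $R$ (Remark~\ref{functor}).

Several ingredients are borrowed. Choosing a weight from finitely many initial terms is the
standard way to deform a subalgebra of a polynomial ring, due to Conca, Herzog and Valla
\cite{CHV}; see also \cite{BC}. Kaveh \cite{K1} used initial algebras for spherical
$Sp_{2n}$-varieties, after first applying the horospherical contraction of Popov \cite{Pop}. The
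shape of our linear form, the description of $\gr R$ by torus invariants and the computation of the
polytopes are as in \cite{AB,FFL}. The statements of section~\ref{monoid} are from \cite{FFL}, and
Lemma~\ref{divisorial} goes back to Demazure \cite{Dem}; we include proofs. Our contribution is
the use of $\iota$, which makes the initial term argument apply to all $G$-algebras at once.

\section{Glossary}

We collect here the conventions and the classical facts that will be used.
\begin{itemize}
\item[-] $\mu\prec\la$: the difference $\la-\mu$ is a nonempty sum of positive roots.
\item[-] $\eta_\la$: the vector of lowest weight $-\la$ in $V(\la)^*$ with $\eta_\la(v_\la)=1$.
\item[-] Affine $G$-algebra: a finitely generated commutative algebra with a rational $G$-action.
\item[-] $\Gamma$ is saturated: if $\ga\in\bZ\Gamma$ has a positive multiple in $\Gamma$, then
$\ga\in\Gamma$.
\item[-] Varieties are irreducible. A spherical variety is normal and has a dense orbit of a Borel
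subgroup. A toric variety has a dense orbit of the given torus, which need not act faithfully.
A divisorial sheaf is a reflexive sheaf of rank one.
\item[-] Polarized $G$-variety: a normal projective $G$-variety $Y$ with an ample $G$-linearized
line bundle $\cL$. Its section ring is $\bigoplus_{n\ge0}H^0(Y,\cL^n)$.
\item[-] $\cW$: the cone spanned by all $\la$ such that $V(\la)^*$ occurs in $\bC[Y]$.
\item[-] $P(Y,\cL)$: the convex hull of all $\la/n$, $n>0$, such that $V(\la)^*$ occurs in
$H^0(Y,\cL^n)$. The cone and the polytope of $Y_0$ are formed in the same way from the
$T\times\bT$-weights of $\gr R$.
\end{itemize}

\begin{rem}
We label simple modules by $V(\la)^*$ because $\Gamma$ does. If $\cW$ and $P(Y,\cL)$ are defined
using $V(\la)$, one has to insert in ii) and iv) the involution $\la\mapsto\la^*$, where
$V(\la^*)\simeq V(\la)^*$. Compare \cite[Theorem~3.5]{AB} and the proof of iv) in \cite{FFL}.
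\end{rem}

\begin{itemize}
\item[(F1)] The invariants of a torus acting rationally on a finitely generated algebra are
finitely generated. So are the $U^-$-invariants of an affine $G$-algebra \cite[Theorem~9.4]{Gro}.
\item[(F2)] Localizations, rings of invariants and tensor products of finitely generated normal
domains over $\bC$ are normal domains. The algebra of a finitely generated saturated submonoid of
a lattice is normal \cite[Theorem~1.3.5]{CLS}.
\item[(F3)] A torus acting on an affine variety has a dense orbit if all weight spaces of the
coordinate ring have dimension at most one.
\item[(F4)] The section ring $R$ of a polarized variety is a finitely generated normal domain,
$Y=\Proj R$, and $\cL^n=\cO_Y(n)$. For $G/P_\la\subset\mathbb P(V(\la))$ the part of degree $n$
is $V(n\la)^*$ (Borel--Weil).
\end{itemize}

\section{Birational sequences and the monoid \texorpdfstring{$\Gamma$}{Gamma}}\label{monoid}

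\subsection{Essential exponents and lowest terms}
For $\mm\in\bN^N$ put
$\mathbf f^{(\mm)}=f_{\beta_1}^{m_1}\cdots f_{\beta_N}^{m_N}/(m_1!\cdots m_N!)$. Let $V(\la)_{<\mm}$
and $V(\la)_{\le\mm}$ be spanned by the vectors $\mathbf f^{(\kk)}v_\la$ with $\kk<\mm$ and
$\kk\le\mm$ respectively.

\begin{defn}[\cite{FFL}]
The set of \emph{essential} exponents for $\la\in\Lambda^+$ is the finite set
$es(\la)=\{\mm\mid \mathbf f^{(\mm)}v_\la\notin V(\la)_{<\mm}\}$, and
$\Gamma=\{(\la,\mm)\mid\la\in\Lambda^+,\ \mm\in es(\la)\}$.
\end{defn}

Regard $\xi\in V(\la)^*$ as the function $g\mapsto\xi(gv_\la)$ on $G$. Since $v_\la\otimes v_\mu$
generates a copy of $V(\la+\mu)$, we have $V(\la)^*V(\mu)^*\subset V(\la+\mu)^*$. Thus
$A=\bigoplus_\la V(\la)^*$ is a $G$-subalgebra of $\bC[G]$; it is the coordinate ring of $\GU$.
Comparing weights and values at $1\in G$ gives $\eta_\la\eta_\mu=\eta_{\la+\mu}$. Put
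\[
p_\xi(\xx)=\xi(\pi(\xx)v_\la)=\sum_{\mm}\xi(\mathbf f^{(\mm)}v_\la)\,\xx^\mm .
\]
If $\xi\neq0$, then $p_\xi\ne0$, because $\pi$ is dominant and $U^-v_\la$ spans $V(\la)$. In this
case let $\nu(\xi)$ be the smallest exponent occurring in $p_\xi$.

\begin{lem}\label{values}
The values of $\nu$ on $V(\la)^*\setminus\{0\}$ form the set $es(\la)$, and $\Gamma$ is a monoid.
Any choice of one vector for each value is a basis of $V(\la)^*$. The basis vectors with value
$\ge\mm$ span $V(\la)_{<\mm}^\perp$, and those with value $>\mm$ span $V(\la)_{\le\mm}^\perp$.
\end{lem}

\begin{proof}
We have $\nu(\xi)=\mm$ if and only if $\xi$ vanishes on $V(\la)_{<\mm}$ but not on
$\mathbf f^{(\mm)}v_\la$. Such a $\xi$ exists exactly when $\mm\in es(\la)$. Since
$p_{\xi\xi'}=p_\xi p_{\xi'}$, values add under multiplication, so $\Gamma$ is a monoid. Vectors
with distinct values are linearly independent. Finally, by cancelling lowest terms one at a time,
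any $\xi\ne0$ is written as a combination of chosen vectors with value $\ge\nu(\xi)$.
\end{proof}

So $\Gamma$ is also the value monoid of the lowest term valuation on $A$, which is its other
description in \cite{FFL}.

\subsection{The lattice spanned by \texorpdfstring{$\Gamma$}{Gamma}}

\begin{lem}\label{lattice}
$\bZ\Gamma=\Lambda\times\bZ^N$.
\end{lem}

\begin{proof}
The subset $\Lambda^+\times\{0\}$ of $\Gamma$ spans $\Lambda\times\{0\}$. For regular $\la$, the
map $\xx\mapsto[\pi(\xx)v_\la]$ is birational onto $G/P_\la\subset\mathbb P(V(\la))$. So $x_i$ is
the pull-back of a quotient of two forms of the same degree $k$ on $V(\la)$. This means that
$x_i=p_\xi/p_{\xi'}$ with $\xi,\xi'\in V(k\la)^*$. Then $(k\la,\nu(\xi))-(k\la,\nu(\xi'))$ is the
$i$-th unit vector of $\{0\}\times\bZ^N$.
\end{proof}

From now on, $\Gamma$ is finitely generated and saturated.

\begin{proof}[Proof of part i)]
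The cone $\cC$ is spanned by finitely many lattice points. A lattice point of $\cC$ is a
nonnegative rational combination of generators of $\Gamma$, so it lies in $\Gamma$ by
Lemma~\ref{lattice} and saturation. The toric variety $\Spec\bC[\Gamma]$ is normal by (F2), and its
torus has character lattice $\bZ\Gamma=\Lambda\times\bZ^N$.
\end{proof}

\section{Initial terms and a universal linear form}\label{form}

\subsection{The map \texorpdfstring{$\iota$}{iota}}
For a rational $G$-module $V$ put $V[\xx]=V\otimes\bC[x_1,\dots,x_N]$ and
\[
\iota:V\to V[\xx],\qquad \iota(v)=\pi(\xx)^{-1}v .
\]
We give $v\,\xx^\kk$ the \emph{degree} $(\mu,\kk)$ if $v$ has weight $-\mu$. Three properties
follow from the definition.
\begin{itemize}
\item[(a)] $G$-linear maps commute with $\iota$ and preserve degrees.
\item[(b)] If $V$ is a $G$-algebra, then $V[\xx]$ is a graded algebra and $\iota$ is an algebra
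homomorphism.
\item[(c)] The map $\iota$ is $T$-equivariant if $x_i$ is given the weight $\beta_i$, that is, if
$T$ acts in degree $(\mu,\kk)$ by the character $-\mu+\sum k_i\beta_i$.
\end{itemize}
As in \cite{FFL}, degrees carry the following partial order, which is compatible with addition:
\[
(\mu,\kk)<_{alg}(\la,\mm)\quad\Longleftrightarrow\quad
\mu\prec\la,\ \text{ or }\ \mu=\la\text{ and }\kk>\mm .
\]
The component of weight $-\la$ of a vector $\zeta\in V(\la)^*$ is $\zeta(v_\la)\eta_\la$. Taking
$\zeta=\pi(\xx)^{-1}\xi$ with $\xi\in V(\la)^*$, we get
\begin{equation}\label{top}
\iota(\xi)=\eta_\la\,p_\xi(\xx)+\bigl(\text{terms of degrees $(\mu,\kk)$ with $\mu\prec\la$}\bigr).
\end{equation}

\subsection{The linear form}
The next proposition is the main step of the proof.

\begin{prop}\label{key}
There are a linear form $e:\Lambda\times\bZ^N\to\bZ$ with $e(\Gamma)\subset\bN$, and vectors
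$\xi_\ga\in V(\la)^*$ for all $\ga=(\la,\mm)\in\Gamma$, such that $\nu(\xi_\ga)=\mm$ and
\begin{equation}\label{lead}
\iota(\xi_\ga)=\eta_\la\xx^\mm+
\bigl(\text{terms of degrees $\delta$ with $\delta<_{alg}\ga$ and $e(\delta)<e(\ga)$}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Take finitely many generators $\ga_i=(\la_i,\mm_i)$ of $\Gamma$, and $\xi_i\in V(\la_i)^*$ such
that $p_{\xi_i}$ has lowest term $\xx^{\mm_i}$. By \eqref{top}, the difference
$\iota(\xi_i)-\eta_{\la_i}\xx^{\mm_i}$ is a finite sum of terms of degrees
$(\mu,\kk)<_{alg}\ga_i$.

Consider, for all $i$, the vectors $\kk-\mm_i$ coming from those terms which have $\mu=\la_i$.
Here $\kk>\mm_i$, and such inequalities can be added, so no nontrivial $\bN$-combination of these
vectors is zero. Hence their convex hull misses $0$, and some integral linear form $w$ is positive
on all of them. Let $h:\Lambda\to\bZ$ be the sum of the positive coroots, and put
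\[
e(\mu,\kk)=Kh(\mu)-w(\kk)
\]
for a large integer $K$. Then $e(\mu,\kk)<e(\ga_i)$ for each term of
$\iota(\xi_i)-\eta_{\la_i}\xx^{\mm_i}$. For $\mu=\la_i$ this is the choice of $w$, and for
$\mu\prec\la_i$ it holds because $h(\mu)<h(\la_i)$ and $K$ is large. Likewise $e(\ga_i)>0$ if
$h(\la_i)>0$. If $h(\la_i)=0$, then $\dim V(\la_i)=1$, so $\mm_i=0$ and $e(\ga_i)=0$. Thus
$e(\Gamma)\subset\bN$, and each $\xi_i$ has an expansion of the form \eqref{lead}.

For any $\ga\in\Gamma$ choose an expression $\ga=\sum a_i\ga_i$ with $a_i\in\bN$, and put
$\xi_\ga=\prod\xi_i^{a_i}\in A$. By (b), multiplying the expansions of the $\iota(\xi_i)$ gives
\eqref{lead}. Comparison with \eqref{top} shows that $\nu(\xi_\ga)=\mm$.
\end{proof}

\section{Degenerations of affine \texorpdfstring{$G$}{G}-algebras}\label{algebras}

\subsection{The algebra of initial terms}
Let $R$ be an affine $G$-algebra. Write $R^{U^-}=\bigoplus_\la M_\la$, where $M_\la$ has weight
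$-\la$, and consider the subalgebra
\[
\oR=\bigoplus_{(\la,\mm)\in\Gamma}M_\la\,\xx^\mm\ \subset\ R[\xx].
\]

\begin{lem}\label{initial}
The algebra $\oR$ is finitely generated. If $R$ is a normal domain, so is $\oR$.
\end{lem}

\begin{proof}
We have $\oR\simeq(R^{U^-}\otimes\bC[\Gamma])^T$, where $T$ acts on the basis vector $(\la,\mm)$
of $\bC[\Gamma]$ by $\la$. Apply (F1) and (F2).
\end{proof}

For $\ga=(\la,\mm)\in\Gamma$ put $R_\ga=\{\phi(\xi_\ga)\mid\phi\in\Hom_G(V(\la)^*,R)\}$. By
Lemma~\ref{values}, the $\xi_\ga$ with fixed $\la$ form a basis of $V(\la)^*$. So complete
reducibility gives $R=\bigoplus_{\ga\in\Gamma}R_\ga$. Moreover, $\phi\mapsto\phi(\eta_\la)$
identifies $\Hom_G(V(\la)^*,R)$ with $M_\la$. Hence
\[
r=\phi(\xi_\ga)\ \longmapsto\ \bar r=\phi(\eta_\la)\,\xx^\mm
\]
is a linear bijection from $R_\ga$ onto the part $\oR_\ga=M_\la\xx^\mm$ of degree $\ga$ in $\oR$.
Applying $\phi$ to \eqref{lead} and using (a), we obtain for all $r\in R_\ga$
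\begin{equation}\label{leadR}
\iota(r)=\bar r+
\bigl(\text{terms of degrees $\delta$ with $\delta<_{alg}\ga$ and $e(\delta)<e(\ga)$}\bigr).
\end{equation}
The first condition on $\delta$ will identify $\oR$ with $\gr R$, and the second will produce
the family.

\subsection{The filtration}\label{filtration}
For $\ga=(\la,\mm)\in\Gamma$, let $R_{\le\ga}$ be the sum of all submodules of $R$ isomorphic to
some $V(\mu)^*$ with $\mu\prec\la$, and of the images of $V(\la)_{<\mm}^\perp$ under all $G$-linear
maps $V(\la)^*\to R$. Define $R_{<\ga}$ in the same way using $V(\la)_{\le\mm}^\perp$, and put
$\gr R=\bigoplus_\ga R_{\le\ga}/R_{<\ga}$. This is the filtration of \cite{FFL}, where the two
annihilators are written as spans of dual essential basis vectors. By Lemma~\ref{values},
\[
R_{\le\ga}=\bigoplus_{\delta\le_{alg}\ga}R_\delta,\qquad
R_{<\ga}=\bigoplus_{\delta<_{alg}\ga}R_\delta .
\]

\begin{prop}\label{graded}
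The filtration is multiplicative, and $\gr R\simeq\oR$ as $\Gamma$-graded algebras.
\end{prop}

\begin{proof}
Write $r=\sum r_\delta$ with $r_\delta\in R_\delta$. By \eqref{leadR}, every degree occurring in
$\iota(r)$ is $\le_{alg}$ some $\delta$ with $r_\delta\neq0$. If $\delta$ is maximal with
$r_\delta\ne0$, then it does occur, with component $\bar r_\delta$. So $r$ lies in $R_{\le\ga}$
(respectively $R_{<\ga}$) if and only if all degrees in $\iota(r)$ are $\le_{alg}\ga$ (respectively
$<_{alg}\ga$). Now (b) shows that the filtration is multiplicative, and that taking the component
of degree $\ga$ of $\iota(r)$, for $r\in R_{\le\ga}$, defines an algebra homomorphism
$\gr R\to R[\xx]$. On $R_{\le\ga}/R_{<\ga}\simeq R_\ga$ it is the bijection $r\mapsto\bar r$ onto
$\oR_\ga$.
\end{proof}

\subsection{The family}
Let $\iota(r)_\delta$ denote the component of degree $\delta$ of $\iota(r)$. By (b) and (c), the
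formula
\[
\sigma(r)=\sum_\delta t^{-e(\delta)}\,\iota(r)_\delta\qquad(r\in R)
\]
defines a $T$-equivariant homomorphism of $\bC[t^{\pm1}]$-algebras
$\sigma:R[t^{\pm1}]\to R[\xx,t^{\pm1}]$, where $T$ fixes $t$. We define the $T$-stable
$\bC[t]$-subalgebra
\[
\fR=\sigma^{-1}\bigl(R[\xx,t]\bigr)\ \subset\ R[t^{\pm1}].
\]

\begin{prop}\label{family}
The algebra $\fR$ is finitely generated and flat over $\bC[t]$. We have
$\fR[t^{-1}]=R[t^{\pm1}]$, and $\fR/t\fR\simeq\oR$ equivariantly for the action of $T$ in
{\rm(c)}. If $R$ is a normal domain, so is $\fR$.
\end{prop}

\begin{proof}
The equality $\fR[t^{-1}]=R[t^{\pm1}]$ is clear, and $\fR$ is flat over $\bC[t]$ because it is
torsion free. Write a nonzero $F\in R[t^{\pm1}]$ as
$\sum_{j\ge k}\sum_\ga t^{j+e(\ga)}r_{j,\ga}$, with $r_{j,\ga}\in R_\ga$ and not all $r_{k,\ga}$
zero. By \eqref{leadR},
\[
\sigma(F)\in t^k\sum_\ga\bar r_{k,\ga}+t^{k+1}R[\xx,t].
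\]
The coefficient of $t^k$ is nonzero, since its summands have distinct degrees. So $F\in\fR$ if
and only if $k\ge0$, that is,
\begin{equation}\label{rees}
\fR=\bigoplus_{\ga\in\Gamma}t^{e(\ga)}R_\ga[t].
\end{equation}
The same formula for $\sigma(F)$ shows that the homomorphism $F\mapsto\sigma(F)|_{t=0}$ maps $\fR$
onto $\oR$, with kernel $t\fR$.

By \eqref{rees} and $e(\Gamma)\subset\bN$, the algebra $\fR$ is $\bN$-graded by the powers of $t$.
By Lemma~\ref{initial}, $\fR/t\fR$ has finitely many homogeneous generators. Their homogeneous
lifts together with $t$ generate $\fR$, by induction on the degree in $t$.

Let $R$ be a normal domain, and let $F$ in the fraction field of $\fR$ be integral over $\fR$.
Then $F\in R[t^{\pm1}]$, since this ring is normal. The element $\sigma(F)$ is integral over the
normal ring $R[\xx,t]$ and so belongs to it. Hence $F\in\fR$.
\end{proof}

If $R$ is graded by $G$-submodules, then $\iota$ and $\sigma$ preserve this grading, with $\xx$
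and $t$ in degree zero. So $\fR$ and $\oR$ inherit it, and the isomorphisms above respect it.

\begin{rem}\label{functor}
The form $e$ does not depend on $R$. Therefore $R\mapsto\fR$ is a functor, and by \eqref{rees} it
preserves surjections. For $R=\bC[Y]$, let $\tau$ be the cocharacter $-Kh$ of $T$ and write
$w=(w_1,\dots,w_N)$. Then $\sigma$ is the pull-back under
\[
(t,\xx,y)\mapsto\bigl(t,\ \pi(t^{w_1}x_1,\dots,t^{w_N}x_N)\,\tau(t)\,y\bigr),
\]
and $\fR$ consists of the functions on $\bC^*\times Y$ whose pull-back has no pole at $t=0$. This
is close to the way Luna and Vust \cite{LV} obtain valuations from generic translates of a curve.
\end{rem}

\section{Degenerations of spherical and polarized varieties}\label{geometry}

\subsection{Toric limits}
We treat the affine and the polarized case together. Let $Y$ be spherical, and let $R$ be either
$\bC[Y]$, placed in degree $n=0$, or the section ring of $(Y,\cL)$. Let $\Sigma$ be the set of
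pairs $(n,\la)$ such that $V(\la)^*$ occurs in degree $n$ of $R$. It is a finitely generated
monoid, since $R^{U^-}$ is a finitely generated domain.

\begin{lem}\label{toric}
$\Spec\oR$ is a normal toric variety for $\bC^*\times T\times\bT$. The weights of $\oR$ span
the cone
\[
\{(n,\la,\mm)\mid(n,\la)\in\bR_{\ge0}\Sigma,\ (\la,\mm)\in\cC\}.
\]
\end{lem}

\begin{proof}
The quotient of two nonzero elements of $M_\la$ of the same degree $n$ is a rational function on
$Y$ invariant under the Borel subgroup $TU^-$, hence a constant. So the weights of $\oR$ are the
triples with $(n,\la)\in\Sigma$ and $(\la,\mm)\in\Gamma$, each with multiplicity one. The first
claim follows from Lemma~\ref{initial} and (F3). The displayed cone is rational polyhedral and
contains all the weights, and each of its rational points has a positive multiple which is a
weight. This proves the second claim.
\end{proof}

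\begin{proof}[Proof of part ii)]
By Proposition~\ref{family}, $\Spec\fR\to\bA^1$ is a flat family of $T$-varieties. It is trivial
with fiber $Y$ away from $0$, and its fiber at $0$ is $Y_0=\Spec\oR$. Apply Lemma~\ref{toric},
noting that $\bC^*$ acts trivially and $\bR_{\ge0}\Sigma=\{0\}\times\cW$.
\end{proof}

\subsection{Polarized varieties}

\begin{lem}\label{divisorial}
Let $D=\bigoplus_{n\ge0}D_n$ be a finitely generated normal graded domain with $D_n\ne0$ for all
large $n$. Then $\Proj D$ is a normal variety and all its sheaves $\cO(n)$ are divisorial.
\end{lem}

\begin{proof}
Both claims can be checked on the charts $\Spec E_0$, where $E=D[s^{-1}]$ with $0\ne s\in D_d$
and $d>0$. The rings $E$ and $E_0$ are normal by (F2), and $\cO(n)$ corresponds to the module
$E_n\neq0$. Pick $0\ne b\in E_n$ and put $u=b^ds^{-n}\in E_0$. Every element of $E_n$ has the form
$qb$ with $q$ in the fraction field of $E_0$. For $q\neq0$ in this field, normality gives
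\[
qb\in E_n\iff(qb)^d\in E\iff q^du\in E_0\iff\dv q+\tfrac1d\dv u\ge0 .
\]
So on this chart $\cO(n)$ is the sheaf of the Weil divisor $\lfloor\frac1d\dv u\rfloor$.
\end{proof}

\begin{proof}[Proof of part iii)]
Let $R$ be the section ring, and give $\fR$ the grading inherited from $R$. Its part of degree
zero is $\bC[t]$. Let $\cY=\Proj\fR$, with its twisting sheaves $\cO_\cY(n)$ and its map $\psi$
to $\Spec\bC[t]$. By (F4), Proposition~\ref{family} and Lemma~\ref{divisorial}, the map $\psi$ is
$T$-invariant, projective and flat, $\cY$ is a normal variety, and the $\cO_\cY(n)$ are divisorial.

The formation of $\Proj$ and of the twisting sheaves commutes with base change. Hence
$\fR[t^{-1}]=R[t^{\pm1}]$ and (F4) give the assertions over $\bA^1\setminus\{0\}$. The isomorphisms
$\fR/t\fR\simeq\oR\simeq\gr R$ of Propositions~\ref{family} and~\ref{graded} give those over $0$.
If $Y$ is spherical, then $Y_0=\Proj\oR$ is normal and has a dense $T\times\bT$-orbit by
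Lemma~\ref{toric}.
\end{proof}

\section{Moment polytopes}\label{polytopes}

\begin{proof}[Proof of part iv)]
The polytopes $P(Y,\cL)$ and $P(Y_0,\cL)$ are the slices at $n=1$ of $\bR_{\ge0}\Sigma$ and of the
cone in Lemma~\ref{toric}. Therefore
\[
P(Y_0,\cL)=\cC\cap\bigl(P(Y,\cL)\times\bR^N\bigr).
\]
The fiber over $\la\in P(Y,\cL)$ is thus $P(\la)$. It is nonempty because it contains $(\la,0)$.

For $Y=G/P_\la\subset\mathbb P(V(\la))$ we have $\Sigma=\bN\cdot(1,\la)$ by (F4). So
$P(Y,\cL)=\{\la\}$ and $P(Y_0,\cL)=P(\la)$. The first factor of $T\times\bT$ acts in degree $n$ of
$\oR$ by the character $n\la$, hence trivially on $Y_0$. It follows that $Y_0$ is toric for $\bT$.
\end{proof}

\begin{rem}
Outside Lemma~\ref{lattice} we used only that $\pi$ is dominant. So parts ii)--iv) hold for every
sequence with dominant $\pi$ whose monoid is finitely generated and saturated in $\bZ\Gamma$. Chen,
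Li and Wei \cite{CLW} have recently shown that a dominant $\pi$ need not be birational.
\end{rem}

\end{document}
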